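\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.02in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}

\title[Non-radial solutions of the critical H\'enon equation]{A short construction of non-radial entire solutions of the critical H\'enon equation near even exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Jiang and Xiong on the equation
\[
-\Delta u=|x|^\alpha u^{\frac{N+2+2\alpha}{N-2}}\qquad\text{in }\R^N,\quad N\ge3.
\]
For even $k$, a family of positive non-radial solutions with Newtonian decay, parametrized by $\alpha$, crosses the radial family at $\alpha=2(k-1)$. The proof covers every even $k\ge2$ in every dimension, a range first reached by Le.

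We solve a Robin problem in the unit ball and reflect the solution by the Kelvin transform. The kernel of the linearized operator is found by the maximum principle, the cubic coefficient is a Gaussian integral, and one application of the implicit function theorem produces the family. No weighted elliptic theory, spectral theory of Schr\"odinger operators or linearization formula for orthogonal polynomials is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge3$ and $\alpha\ge0$. We study the critical H\'enon equation
\begin{equation}\label{eq:Henon}
-\Delta u=|x|^\alpha u^{p_\alpha},\quad u>0\quad\text{in }\R^N,
\qquad p_\alpha=\frac{N+2+2\alpha}{N-2},
\end{equation}
whose weight comes from a model of spherical stellar systems \cite{He}. At this exponent the equation is preserved by dilations and by the Kelvin transform, and it has the radial solution
\[
U_\alpha(x)=\big[(N+\alpha)(N-2)\big]^{\frac1{p_\alpha-1}}\big(1+|x|^{2+\alpha}\big)^{-\frac{N-2}{2+\alpha}}.
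\]
For $\alpha=0$, every solution is a translate of a dilate of $U_0$ \cite{CGS}.

Gladiali, Grossi and Neves \cite{GGN} showed that non-radial solutions bifurcate from $U_\alpha$ at
\[
\alpha_k=2(k-1),\qquad k=2,3,\dots,
\]
and conjectured that they occur only when $\alpha$ is an even integer. Jiang and Xiong \cite[Theorem~1.1]{JX} refuted this by proving that, for even $k>\frac{N-2}2$, a bifurcating branch is a graph over a full neighborhood of $\alpha_k$. Le \cite[Theorem~1.4]{Le} then removed the condition $k>\frac{N-2}2$. Our purpose is to give a simpler proof of these results. We measure decay and continuity in the norm
\[
\|u\|_*=\sum_{j=0}^2\,\sup_{\R^N}\,(1+|x|)^{N-2+j}|\nabla^ju(x)|.
\]

\begin{theorem}\label{thm:main}
Let $N\ge3$ and let $k\ge2$ be even. There are $\varepsilon>0$ and solutions $u_\alpha\in C^2(\R^N)$ of \eqref{eq:Henon}, for $|\alpha-\alpha_k|<\varepsilon$, with the following properties.
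\begin{itemize}
\item[(a)] $u_{\alpha_k}=U_{\alpha_k}$, and $u_\alpha$ is non-radial for $\alpha\ne\alpha_k$.
\item[(b)] $u_\alpha$ is $O(N-1)\times O(1)$-invariant and $\|u_\alpha\|_*<\infty$. In particular, $u_\alpha(x)=O(|x|^{2-N})$ as $|x|\to\infty$.
\item[(c)] The map $\alpha\mapsto u_\alpha$ is continuous, and in fact $C^\infty$, in the norm $\|\cdot\|_*$.
\end{itemize}
\end{theorem}

We compare the proof with earlier work in four remarks.

(i) The branches of \cite{JX} and \cite{Le} are both constructed on the non-compact cylinder $\R\times\Sp^{N-1}$. Jiang and Xiong use weighted H\"older spaces, the Fredholm theory of Lockhart and McOwen, and a truncated nonlinearity whose limited smoothness causes their restriction on $k$. Positivity, sharp decay and regularity at the origin are recovered afterwards. Le avoids the truncation by using relative perturbations of the radial profile, and obtains compactness from the exponential decay of the source terms. By a separate minimization argument, Le also finds a non-radial solution for each $\alpha>2$.

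(ii) We work in the closed unit ball, where Kelvin invariance becomes a Robin boundary condition. Since $U_\alpha$ is bounded away from zero there, the nonlinearity is smooth and small perturbations stay positive. The Fredholm property is classical, the origin is an interior point, and the decay at infinity is just boundedness in the ball. Imposing Kelvin invariance to remove the dilations is a known device \cite{GGT,BCG}, which appears in \cite{JX,Le} as evenness on the cylinder.

(iii) The linear analysis rests on the factorization method of Darboux and Infeld--Hull \cite{IH}. In \cite{JX} it is iterated to find all bound states of a P\"oschl--Teller operator, and the result is applied to each Fourier mode. We use it once, on the partial differential equation itself, where it turns the Robin problem into a Dirichlet problem that obeys the maximum principle. The same factorization gives transversality by Green's formula.

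(iv) As in \cite{JX}, the branch leaves $\alpha=\alpha_k$ because a zonal harmonic of even degree has positive cubic moment. There this is deduced from Gasper's theorem \cite{Gasper}. We prove it directly from Laplace's integral and the Gaussian generating function of null vectors, a standard tool in the theory of angular momentum; see \cite[Section~5.2]{HH} for $N=3$. Our last step is a variant of the rescaling in the proof of the Crandall--Rabinowitz theorem \cite{CR}, arranged so that $\alpha$ is the parameter from the start.

Section~\ref{sec:ball} contains the reduction to the ball and the study of the linearized operator. Theorem~\ref{thm:main} is proved in Section~\ref{sec:local}. We use only textbook results, and none from \cite{GGN,JX,Le}.

\section{Ball formulation and the linearized operator}\label{sec:ball}

From now on $\alpha>1$. Let $B$ be the open unit ball, let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(B)$, and write $r=|x|$, $\theta=x/r$. Set
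\[
m=\frac{N-2}2,\qquad q=1+\frac\alpha2,\qquad p=p_\alpha=1+\frac{2q}m,\qquad D=x\cdot\nabla+m.
\]
Thus $\alpha=\alpha_k$ means $q=k$. We consider the Robin problem
\begin{equation}\label{eq:Robin}
-\Delta u=|x|^\alpha u^p,\quad u>0\quad\text{in }\overline B,\qquad Du=0\quad\text{on }\partial B.
\end{equation}
Given a function $v$ on $\overline B$, let $Ev$ be its extension to $\R^N$ by $Ev(x)=|x|^{2-N}v(x/|x|^2)$ for $|x|>1$. The restriction of $U_\alpha$ to $\overline B$ solves \eqref{eq:Robin}, and its extension is again $U_\alpha$.

\begin{lemma}\label{lem:Kelvin}
If $v\in C^2(\overline B)$ and $Dv=0$ on $\partial B$, then $Ev\in C^2(\R^N)$ and $\|Ev\|_*\le C_N\|v\|_{C^2(\overline B)}$. If $v$ solves \eqref{eq:Robin}, then $Ev$ solves \eqref{eq:Henon}.
\end{lemma}

\begin{proof}
In the variable $t=\log r$, the function $r^mEv$ is the even extension of $r^mv$ across $t=0$. Since $\partial_t(r^mv)=r^mDv$ vanishes at $t=0$, this extension is $C^2$. The norm bound follows from the chain rule. If $v$ solves \eqref{eq:Robin}, then for $|x|>1$,
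\[
-\Delta Ev(x)=-|x|^{-N-2}(\Delta v)(x/|x|^2)=|x|^{-N-2-\alpha+(N-2)p}(Ev)^p=|x|^\alpha(Ev)^p.\qedhere
\]
\end{proof}

The linearization of \eqref{eq:Robin} at $U_\alpha$ is
\[
L_\alpha=-\Delta-pK_\alpha,\qquad
K_\alpha=|x|^\alpha U_\alpha^{p-1}=\frac{4m(m+q)\,r^{2q-2}}{(1+r^{2q})^2}.
\]
By Green's formula,
\begin{equation}\label{eq:Green}
\langle L_\alpha v,w\rangle=\langle v,L_\alpha w\rangle
\qquad\text{if }v,w\in C^2(\overline B)\text{ and }Dv=Dw=0\text{ on }\partial B.
\end{equation}
To factor $L_\alpha$, put
\[
a(r)=(m+q)\frac{r^{2q}-1}{r^{2q}+1},\qquad
\varphi_\alpha(r)=r^q(1+r^{2q})^{-1-\frac mq},\qquad
\lambda_q=q(q+2m).
\]
Then $a(1)=0$, and one checks that
\[
(a+D)\varphi_\alpha=0,\qquad ra'=\frac qm\,r^2K_\alpha,\qquad a^2=(m+q)^2-\frac{m+q}m\,r^2K_\alpha.
\]
Since $(a\mp D)(a\pm D)=-D^2+a^2\mp ra'$ and $r^2\Delta=D^2-m^2+\Delta_{\Sp^{N-1}}$, we obtain, away from the origin,
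\begin{align}
r^2L_\alpha&=(a-D)(a+D)-\Delta_{\Sp^{N-1}}-\lambda_q,\label{eq:fact1}\\
r^2(-\Delta-K_\alpha)&=(a+D)(a-D)-\Delta_{\Sp^{N-1}}-\lambda_q.\label{eq:fact2}
\end{align}

The next statement is the Kelvin-invariant case of \cite[Theorem~1.3]{GGN}. Recall that the spherical harmonics of degree $k$ are the solutions of $-\Delta_{\Sp^{N-1}}Z=\lambda_kZ$.

\begin{proposition}\label{prop:kernel}
Let $\alpha=\alpha_k$. If $v\in C^2(\overline B)$ satisfies $L_\alpha v=0$ in $B$ and $Dv=0$ on $\partial B$, then $v=\varphi_\alpha(r)Z(\theta)$ for a spherical harmonic $Z$ of degree $k$.
\end{proposition}

\begin{proof}
As $q=k$ is an integer, $K_\alpha$ and $a$ are smooth functions of $x$. Hence $v$ is smooth in $B$, and $h=(a+D)v$ belongs to $C^\infty(B)\cap C(\overline B)$ and vanishes on $\partial B$. The operator $a+D$ commutes with $\Delta_{\Sp^{N-1}}$, so \eqref{eq:fact1} and \eqref{eq:fact2} give
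\[
r^2(-\Delta-K_\alpha)h=(a+D)(r^2L_\alpha v)=0 .
\]
Thus $-\Delta h=K_\alpha h$ in $B\setminus\{0\}$, and by continuity in $B$. The positive function $U_\alpha$ solves the same equation. Therefore $\operatorname{div}\big(U_\alpha^2\nabla(h/U_\alpha)\big)=0$, and $h\equiv0$ by the maximum principle.

Now $(a+D)v=0=(a+D)\varphi_\alpha$, so $v/\varphi_\alpha$ is a function $Z$ of $\theta$ alone. By \eqref{eq:fact1}, $-\Delta_{\Sp^{N-1}}Z=\lambda_kZ$.
\end{proof}

\section{Local bifurcation}\label{sec:local}

Fix an even integer $k\ge2$ and let $G=O(N-1)\times O(1)$. We write the zonal harmonic of degree $k$ as Laplace's integral
\[
H(x)=\int_{\Sp^{N-2}}(\zeta_\omega\cdot x)^k\,d\omega,\qquad \zeta_\omega=(i\omega,1)\in\mathbb C^N,
\]
where the dot product is complex bilinear. The homogeneous polynomial $H$ is harmonic because $\zeta_\omega\cdot\zeta_\omega=0$, and real by the symmetry $\omega\mapsto-\omega$. It is $O(N-1)$-invariant and even, hence $G$-invariant.

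\begin{lemma}\label{lem:cubic}
We have $\int_{\Sp^{N-1}}H^3\,d\theta>0$.
\end{lemma}

\begin{proof}
The standard Gaussian measure $\mu$ on $\R^N$ satisfies $\int e^{\zeta\cdot x}d\mu=e^{\zeta\cdot\zeta/2}$ for $\zeta\in\mathbb C^N$. Taking $\zeta=\sum_{j=1}^3t_j\zeta_{\omega_j}$ gives
\[
\int_{\R^N}\prod_{j=1}^3e^{t_j\zeta_{\omega_j}\cdot x}\,d\mu=\prod_{j<l}e^{t_jt_l(1-\omega_j\cdot\omega_l)}.
\]
On the right, the monomial $(t_1t_2t_3)^k$ arises only as $\prod_{j<l}(t_jt_l)^{k/2}$. Comparing its coefficients and integrating in the $\omega_j$, we find
\[
\int_{\R^N}H^3\,d\mu=\Big(\frac{k!}{(k/2)!}\Big)^3\int_{(\Sp^{N-2})^3}\prod_{j<l}(1-\omega_j\cdot\omega_l)^{k/2}\,d\omega_1\,d\omega_2\,d\omega_3 .
\]
The integrand is nonnegative, and positive when the $\omega_j$ are distinct. Since $N\ge3$, the right side is positive. By homogeneity, the left side is a positive multiple of $\int_{\Sp^{N-1}}H^3\,d\theta$.
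\end{proof}

Fix $\gamma\in(0,1)$ and define
\begin{align*}
X&=\{v\in C^{2,\gamma}(\overline B): v\text{ is $G$-invariant},\ Dv=0\text{ on }\partial B\},\\
Y&=\{f\in C^{0,\gamma}(\overline B): f\text{ is $G$-invariant}\}.
\end{align*}
Let $\Phi_\alpha=\varphi_\alpha(r)H(\theta)$. Since $D\Phi_\alpha=-a\Phi_\alpha$, formula \eqref{eq:fact1} yields
\begin{equation}\label{eq:Phi}
L_\alpha\Phi_\alpha=(\lambda_k-\lambda_q)\,r^{-2}\Phi_\alpha\quad\text{in }B\setminus\{0\},\qquad D\Phi_\alpha=0\quad\text{on }\partial B.
\end{equation}
We abbreviate $L=L_{\alpha_k}$ and $\Phi=\Phi_{\alpha_k}=H(x)(1+|x|^{2k})^{-1-m/k}$. Then $\Phi\in X$ and $L\Phi=0$. Let $X_0\subset X$ and $Y_0\subset Y$ be the subspaces of functions orthogonal to $\Phi$ in $L^2(B)$.

\begin{lemma}\label{lem:iso}
The operator $L\colon X_0\to Y_0$ is an isomorphism.
\end{lemma}

\begin{proof}
As $m>0$, for each $f\in C^{0,\gamma}(\overline B)$ the problem $-\Delta v=f$ in $B$, $\partial_rv+mv=0$ on $\partial B$ has a unique solution $v\in C^{2,\gamma}(\overline B)$ \cite[Theorem~6.31]{GT}. By uniqueness, $v$ is $G$-invariant when $f$ is. So $-\Delta\colon X\to Y$ is an isomorphism, and its compact perturbation $L$ is Fredholm of index zero.

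The $O(N-1)$-invariant spherical harmonics of degree $k$ form a one-dimensional space \cite[Chapter~IV, Section~2]{SW}, so $\ker L=\R\Phi$ by Proposition~\ref{prop:kernel}. Hence $L(X)$ has codimension one. It lies in $Y_0$ by \eqref{eq:Green}, and therefore equals $Y_0$.
\end{proof}

We next record the dependence on $\alpha$. The map $\alpha\mapsto|x|^\alpha$ is smooth from $(1,\infty)$ to $C^1(\overline B)$, because its derivatives $|x|^\alpha\log^j|x|$ are bounded in $C^1(\overline B)$, locally uniformly in $\alpha$. Likewise $\alpha\mapsto|x|^{2+\alpha}$ is smooth into $C^3(\overline B)$. In the Banach algebras $C^{j,\gamma}(\overline B)$, the map $(b,f)\mapsto f^b=\exp(b\log f)$ is smooth for $b\in\R$ and $\min f>0$. It follows that $U_\alpha\in X$ and $K_\alpha\in Y$ depend smoothly on $\alpha$. In particular,
\[
L_\alpha=L-(\alpha-\alpha_k)M_\alpha,
\]
where $M_\alpha\in Y$ is the difference quotient of $p_\alpha K_\alpha$ at $\alpha_k$. It is smooth in $\alpha$, also at $\alpha_k$, where we denote its value by $M$.

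\begin{lemma}\label{lem:trans}
We have $\langle M\Phi,\Phi\rangle=(m+k)\int_Br^{-2}\Phi^2\,dx>0$.
\end{lemma}

\begin{proof}
Let $\alpha>\alpha_k$. Then $q>2$, so $\Phi_\alpha\in C^2(\overline B)$. By \eqref{eq:Green} and \eqref{eq:Phi},
\[
(\alpha-\alpha_k)\langle M_\alpha\Phi,\Phi_\alpha\rangle=-\langle L_\alpha\Phi,\Phi_\alpha\rangle=(\lambda_q-\lambda_k)\langle\Phi,r^{-2}\Phi_\alpha\rangle .
\]
Divide by $\alpha-\alpha_k=2(q-k)$ and let $\alpha\downarrow\alpha_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $(\alpha,v)$ near $(\alpha_k,0)$ in $\R\times X$, the function $U_\alpha+v$ is positive on $\overline B$. By Taylor's formula, it solves \eqref{eq:Robin} if and only if
\begin{equation}\label{eq:v}
L_\alpha v=R(\alpha,v)\,v^2,\qquad
R(\alpha,v)=p(p-1)|x|^\alpha\int_0^1(1-t)(U_\alpha+tv)^{p-2}\,dt.
\end{equation}
The map $R$ is smooth into $Y$, by the discussion before Lemma~\ref{lem:trans}. The function $R_0=R(\alpha_k,0)$ is radial and positive for $r>0$. Hence Lemmas~\ref{lem:trans} and~\ref{lem:cubic} give
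\[
I_2:=\langle M\Phi,\Phi\rangle>0,\qquad I_3:=\langle R_0\Phi^2,\Phi\rangle>0.
\]

Put $\delta=\alpha-\alpha_k$. We look for $v=\delta w$, where $w=s\Phi+\delta\psi$ with $s\in\R$ and $\psi\in X_0$. Since $L\Phi=0$, we have $L_\alpha v=\delta^2(L\psi-M_\alpha w)$. So \eqref{eq:v} holds provided that
\[
\mathcal F(\delta,s,\psi):=L\psi-M_\alpha w-R(\alpha,\delta w)\,w^2=0 .
\]
The map $\mathcal F$ is smooth from a neighborhood of $\{0\}\times\R\times X_0$ to $Y$, and
\[
\mathcal F(0,s,\psi)=L\psi-sM\Phi-s^2R_0\Phi^2.
\]
Let $s_0=-I_2/I_3<0$. Then $s_0M\Phi+s_0^2R_0\Phi^2\in Y_0$, and Lemma~\ref{lem:iso} provides $\psi_0\in X_0$ with $\mathcal F(0,s_0,\psi_0)=0$. The derivative of $\mathcal F$ in $(s,\psi)$ at this point is
\[
(\sigma,\chi)\longmapsto L\chi-\sigma\big(M\Phi+2s_0R_0\Phi^2\big).
\]
The function in parentheses is not in $Y_0$, since its inner product with $\Phi$ is $I_2+2s_0I_3=-I_2$. By Lemma~\ref{lem:iso}, the derivative is thus an isomorphism from $\R\times X_0$ onto $Y$. The implicit function theorem gives $\varepsilon>0$ and a smooth curve $(s(\delta),\psi(\delta))$, $|\delta|<\varepsilon$, through $(s_0,\psi_0)$, along which $\mathcal F=0$ and $s(\delta)<0$.

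Define
\[
u_\alpha=E\big(U_\alpha+\delta s(\delta)\Phi+\delta^2\psi(\delta)\big).
\]
The argument of $E$ is a smooth curve in $X$ consisting of solutions of \eqref{eq:Robin}. By Lemma~\ref{lem:Kelvin}, $u_\alpha$ is a classical solution of \eqref{eq:Henon}, and (b) and (c) hold. Clearly $u_{\alpha_k}=U_{\alpha_k}$. Finally, $H$ has mean zero on $\Sp^{N-1}$, so every radial function is orthogonal to $\Phi$, whereas
\[
\langle u_\alpha,\Phi\rangle=\delta s(\delta)\langle\Phi,\Phi\rangle\ne0\qquad\text{for }0<|\delta|<\varepsilon.
\]
This proves (a).
\end{proof}

\end{document}
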